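\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,bm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\bias}{bias}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
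\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bg}{\bm{\gamma}}

\title[The $3$-torsion of hyperelliptic Jacobians]{The distribution of $3$-ranks and Ekedahl--Oort types of hyperelliptic curves in characteristic three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fix any finite field $\FF_q$ of characteristic three. We prove that the local-local part of the $3$-torsion group scheme of a random hyperelliptic Jacobian over $\FF_q$ has a limiting distribution as the genus grows, and we identify the limit. This gives limiting distributions for the $3$-corank, for the coranks of all powers of the Cartier operator, and for the Ekedahl--Oort type. Garton, Thunder and Weir had computed the distribution of the $a$-number for curves $Y^2=f(X)$ with $f$ cubefree. Our result concerns smooth curves and every geometric invariant of the $3$-torsion. Within each $a$-number up to three the limit is given by a mass formula, and this formula fails at $a$-number four.
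\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{intro}

Let $q$ be a power of $3$ and write $k=\FF_q$. For $\epsilon\in\{1,2\}$ let $\cP'_\epsilon(g)$ be the set of monic squarefree polynomials in $k[X]$ of degree $2g+\epsilon$. Each $f\in\cP'_\epsilon(g)$ defines a smooth projective curve $H_f$ of genus $g$ with affine equation
\[
Y^2=f(X).
\]
The group scheme $\Jac(H_f)[3]$ is the product of an \'etale part, a multiplicative part and a local-local part. The last has order $3^{2s}$, where $g-s$ is the $3$-rank of $H_f$; we call $s$ the \emph{$3$-corank}. Over $\bar k$ the first two parts become $(\mathbb Z/3\times\mu_3)^{g-s}$. So $g$ and the local-local part determine the \emph{Ekedahl--Oort type}, which is the isomorphism class of $\Jac(H_f)[3]$ over $\bar k$. We ask how the local-local part is distributed when $q$ is fixed and $g$ is large.

We encode it by semilinear algebra. A \emph{triple} $(N,V,b)$ consists of a finite-dimensional $k$-vector space $N$, an additive map $V\colon N\to N$ with $V(c^3\omega)=cV(\omega)$ for $c\in k$, and a biadditive map $b\colon\ker V\times N\to k$. We require that $b(c\omega,c'\omega')=cc'^3b(\omega,\omega')$ and that $b$ induce a perfect pairing between $\ker V$ and $N/VN$. The \emph{$a$-number} of the triple is $\dim\ker V$, and the triple is \emph{nilpotent} if $V$ is.

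The triple of $H_f$ has $N=H^0(H_f,\Omega^1)$, with $V$ the Cartier operator and with $b(\omega,V\xi)$ the cup product of $\omega$ and $\xi\in H^1_{\mathrm{dR}}(H_f)$. Let $\tau(f)$ be its restriction to the largest subspace on which $V$ is nilpotent. By theorems of Oda and Moonen, recalled in Section~\ref{cartier}, knowing $\tau(f)$ up to isomorphism is the same as knowing the polarized local-local part of $\Jac(H_f)[3]$ up to $k$-isomorphism. The dimension of $\tau(f)$ is the $3$-corank of $H_f$, and its $a$-number is that of $H_f$.

\subsection{Main results}\label{results}

Put $R=k[X]$, $K=k((1/X))$ and $\fm=X^{-1}k[[1/X]]$. For $\xi\in K$ write $\xi=[\xi]+\{\xi\}$ with $[\xi]\in R$ and $\{\xi\}\in\fm$, and let $\res\xi$ be the coefficient of $X^{-1}$. The limit is the following random object.

\begin{defn}\label{model}
Let $a\ge0$, and let $\alpha=(\alpha_m)_{m\ge1}$ and $\beta=(\beta_m)_{m\ge1}$ be sequences in $\fm$. Let $\cN(a,\alpha,\beta)$ be the set of finitely supported sequences $h=(h_0,h_1,\dots)$ in $R$ such that, for every $j\ge0$,
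\begin{gather}
\deg\Big(h_j+\sum_{m\ge1}\alpha_mh_{j+m}^{3^m}\Big)<a,\label{cond1}\\
\res\Big(X^i\sum_{m\ge1}\beta_mh_{j+m}^{3^m}\Big)=0\qquad(0\le i<a).\label{cond2}
\end{gather}
Let $c\in k$ act by $(ch)_j=c^{1/3^{j+1}}h_j$, and set
\[
(Vh)_j=h_{j+1},\qquad b(h,h')=\Big(\res\Big(h_0\sum_{m\ge1}\beta_m(h'_{m-1})^{3^m}\Big)\Big)^3 .
\]
Choose $a$ with probability
\[
\mu(a)=\begin{cases}1-q^{-1}&\text{if }a=0,\\ q^{1-2a}(1-q^{-2})&\text{if }a>0,\end{cases}
\]
and choose all the $\alpha_m$ and $\beta_m$ independently according to Haar measure on $\fm$. For a nilpotent triple $\tau$, let $\nu(\tau)$ be the probability that $\cN(a,\alpha,\beta)\cong\tau$.
\end{defn}

The following statements are proved in Section~\ref{consequences}.

\begin{thm}\label{main}
Let $q$ be any power of $3$ and let $\epsilon\in\{1,2\}$. Then $\nu$ is a probability distribution on the isomorphism classes of nilpotent triples over $k$, and for every such class $\tau$,
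\[
\lim_{g\to\infty}\frac{|\{f\in\cP'_\epsilon(g):\tau(f)\cong\tau\}|}{|\cP'_\epsilon(g)|}=\nu(\tau).
\]
The limit is unchanged if $f$ is restricted to a fixed congruence class $f\equiv f_0\pmod{M_0}$ with $M_0\neq0$ and $\gcd(f_0,M_0)$ squarefree.
\end{thm}

The set of classes is countable and $\nu$ has total mass one, so the convergence holds in total variation. This has the following consequence.

\begin{cor}\label{invariants}
Let $f$ be uniformly random in $\cP'_\epsilon(g)$. As $g\to\infty$, the local-local part of the Ekedahl--Oort type of $H_f$, the sequence $(\dim\ker V^m)_{m\ge1}$ and the $3$-corank converge jointly in distribution to the corresponding invariants of $\cN(a,\alpha,\beta)$.
\end{cor}

Each value $\nu(\tau)$ is given by a finite count (Lemma~\ref{finite}). Outside a set of mass $q^{-7}$ there is a closed formula.

\begin{thm}\label{mass}
If the nilpotent triple $\tau$ has $a$-number $a\le3$, then
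\[
\nu(\tau)=\frac{\mu(a)}{|\Aut\tau|}\prod_{i=1}^a(1-q^{-i}).
\]
This formula is false for some triple of $a$-number $4$.
\end{thm}

\begin{cor}\label{ranks}
For each $s\ge0$, the proportion of $f\in\cP'_\epsilon(g)$ for which $H_f$ has $3$-rank $g-s$ tends to a limit $\pi_s$, and $\sum_s\pi_s=1$. With $x=1/q$,
\begin{align*}
\pi_0&=1-x,\\
\pi_1&=x(1-x)(1-x^2),\\
\pi_2&=x^2(1-x)(1-x^2)(1+x-x^3),\\
\pi_3&=x^3(1-x)(1-x^2)\big(1+x(1+x)(1-x^2)+x^2(1-x^2)(1-x^3)\big).
\end{align*}
\end{cor}

\subsection{Previous work}\label{previous}

Cais, Ellenberg and Zureick-Brown~\cite{CEZB} asked whether the $a$-number, $p$-rank, Newton polygon and Ekedahl--Oort type of a hyperelliptic curve over a fixed finite field of characteristic $p$ have limiting distributions. They proposed a model of random $p$-divisible groups and observed that their data for $p=3$ disagree with it. Corollary~\ref{invariants} answers their question in characteristic three for all of these invariants except the Newton polygon. For example, their model gives $3$-rank $g-1$ the probability $q^{-1}\prod_{i\ge1}(1+q^{-i})^{-1}$, which is about $0.213$ for $q=3$. The true value is $16/81\approx0.198$.

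The closest earlier result is that of Garton, Thunder and Weir~\cite[Theorem~1.1.1]{GTW}. For $p=3$ and each $g$, they found the exact distribution of the $a$-number when $f$ runs over cubefree polynomials. They conjectured that the limit for squarefree polynomials is $\mu$. Our method of counting polynomials $f$ by first fixing a smallest element of $\ker V$ comes from their paper. Combined with a sieve it gives the law $\mu$ (Proposition~\ref{anumber}), which is the easy part of Theorem~\ref{main}. Most of our work concerns the finer invariants, which depend on the iterates of $V$ and are not detected by the successive minima used in~\cite{GTW}.

Sankar~\cite{S} studied the proportion of ordinary curves in Artin--Schreier families, and in superelliptic families in characteristic two. Elkin and Pries~\cite{EP} determined the Ekedahl--Oort types of hyperelliptic curves in characteristic two. Achter~\cite{A} studied the distribution of torsion subschemes of abelian varieties of fixed dimension as $q$ grows.

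We also use three classical ideas. The first is Weyl differencing, phrased through the bias of multilinear forms as in~\cite{GW}. The second is Tur\'an's variance argument. The third, familiar from Sali\'e's evaluation of Kloosterman sums, is that inversion modulo $P^2$ is an affine map on each invertible residue class modulo $P$.

Unlike the theorem of~\cite{GTW}, ours is a statement about the limit only. We prove nothing for $p\ge5$, for the $9$-torsion, or for the action of Frobenius on the \'etale part.

\subsection{Organization}\label{organization}

In Section~\ref{prelim} we write $\tau(f)$ in the form $\cN(a,\alpha,\beta)$, with $\alpha$ and $\beta$ computed from $f$. In Section~\ref{equi} we show that these series equidistribute. The main point is that almost every $f$ with $a>0$ lies in a large affine space on which $a$ is constant and each $\alpha_m$ and $\beta_m$ is a polynomial function of bounded degree. In Section~\ref{consequences} we analyze the model and deduce the results above.

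\section{Preliminary results}\label{prelim}

A \emph{prime} is a monic irreducible $P\in R$, and $|P|=q^{\deg P}$. Put $\Lambda_n=\{\xi\in K:\deg\xi\le n\}$ and $\Lambda=\Lambda_{g-1}$. For a vector $\bv=(v_1,v_2)$ put $\bv^*=(v_2,-v_1)$.

\subsection{The Cartier operator and the \texorpdfstring{$3$}{3}-torsion}\label{cartier}

A polarized Dieudonn\'e module over $k$ is a finite-dimensional symplectic space $H$ with a $3$-linear map $F$ and a $3^{-1}$-linear map $V$ such that $\ker F=VH$, $\ker V=FH$ and $\langle F\xi,\xi'\rangle=\langle\xi,V\xi'\rangle^3$. Oda~\cite[Section~5]{O} identified $H^1_{\mathrm{dR}}(H_f)$ with the Dieudonn\'e module of $\Jac(H_f)[3]$.

Moonen~\cite[Theorem~2.8]{M} proved that isomorphism classes of polarized Dieudonn\'e modules over a perfect field correspond bijectively to those of Hasse--Witt triples. Our triples are the duals of his. In our terms the bijection sends $H$ to $(VH,V,b)$, where $b(\omega,V\xi)=\langle\omega,\xi\rangle$. It respects direct sums, so the local-local part corresponds to the nilpotent part.

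Define $\cC\colon K\to K$ by $\cC(\sum c_iX^i)=\sum c_{3i+2}^{1/3}X^i$, and put $h*\xi=h^3\xi$. Then
\[
\cC(h*\xi)=h\,\cC(\xi),\qquad \res\xi=(\res\cC(\xi))^3 .
\]
Under $*$, the $R$-module $R$ is free with basis $1,X,X^2$. Together with the lattice $\Lambda_n$ at infinity it defines a vector bundle
\[
\cV_n=\bigoplus_{i=0}^2\cO\big(\lfloor (n-i)/3\rfloor\big)
\]
on $\PP^1$. Its sections are the polynomials of degree at most $n$, and $\chi(\cV_n)=n+1$. If $n+n'=3m+4$, then $(\xi,\xi')\mapsto\cC(\xi\xi')$ is a perfect pairing $\cV_n\times\cV_{n'}\to\cO(m)$, as one sees on the basis.

A section of a vector bundle is \emph{primitive} if it vanishes nowhere. For $\cV_n$ this means that it is cubefree of degree at least $n-2$. From now on $f$ is a primitive section of $\cV_{2g+2}$; every element of $\cP'_\epsilon(g)$ is one. Put $V(Q)=\cC(fQ)$ for $Q\in K$. This is a surjection $\cV_{g-1}\to\cO(g-1)$, so $V(R)=R$ and $V(\Lambda)=\Lambda$. Its kernel has rank two and Euler characteristic zero, and is therefore isomorphic to
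\begin{equation}\label{split}
\cO(a-1)\oplus\cO(-a-1),\qquad\text{where } a=a(f):=\dim_k(\ker V\cap R\cap\Lambda).
\end{equation}

Let $W(f,h)=fh'-f'h$. We claim that
\begin{equation}\label{det}
\cC\big(h_1W(f,h_2)\big)=\det(h_1,f,h_2),
\end{equation}
the determinant being taken in the $*$-basis $1,X,X^2$. The left side is $*$-trilinear. It vanishes for $h_2=f$, and it vanishes for $h_1=f$ because $fW(f,h)=(f^2h)'$. It equals $1$ on $(1,X,X^2)$. This proves \eqref{det}, and shows that $h\mapsto W(f,h)$ maps $K$ onto $\ker V$.

Now let $Q,Q'\in R\cap\Lambda$ with $VQ=0$. Choose $Q_R\in R$ and $Q_\Lambda\in\Lambda$ with $VQ_R=VQ_\Lambda=Q'$, and choose $h\in K$ with $W(f,h)=Q_R-Q_\Lambda$. Put
\[
b(Q,Q')=\res(hQ).
\]
Formula \eqref{pairing} below shows that the choices do not matter.

\begin{lemma}\label{derham}
If $f\in\cP'_\epsilon(g)$, then $Q\mapsto Q\,dX/Y$ identifies $(R\cap\Lambda,V,b)$ with the triple of $H_f$.
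\end{lemma}

\begin{proof}
The form $Q\,dX/Y$ is regular on the affine curve when $Q\in R$, and at infinity when $Q\in\Lambda$. It equals $fQ\,dX/Y^3$, so the Cartier operator sends it to $V(Q)\,dX/Y$.

Since $d(hY)=W(f,h)\,dX/Y$, the cocycle $(Q_R\,dX/Y,\ Q_\Lambda\,dX/Y,\ hY)$ defines a de Rham class $\xi$ with $V\xi=Q'dX/Y$. Up to a universal sign, the cup product of $Q\,dX/Y$ with $\xi$ is the sum of the residues of $hQ\,dX$ at the points above infinity. This sum is $-2\res(hQ)=\res(hQ)$. We fix the sign convention accordingly. The other convention gives the same theorems, since $\beta$ and $-\beta$ have the same distribution.
\end{proof}

We may therefore define $\tau(f)$ for every primitive $f$ as the nilpotent part of $(R\cap\Lambda,V,b)$.

\subsection{Coordinates and a normal form}\label{normalform}

Fix $a\ge1$ and put $e=g+2-3a$, so that $\cV_e=\cV_{g-1}\otimes\cO(1-a)$. By \eqref{split}, we have $a(f)=a$ if and only if $\cC(fQ_0)=0$ for some primitive section $Q_0$ of $\cV_e$. In that case $Q_0$ is unique up to $k^\times$.

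Fix such a $Q_0$. The quotient of $\cV_{g-1}$ by the corresponding line subbundle is $\cO(m_1)\oplus\cO(m_2)$, with $m_1+m_2=g-a-2$. Lift its standard basis to $w_1,w_2\in R$, and write each $Q\in K$ as
\[
Q=y_1*w_1+y_2*w_2+y_0*Q_0 .
\]
The line subbundle is a direct summand over $k[[1/X]]$. Hence there is $\bg\in K^2$ such that, in the coordinates $\by=(y_1,y_2)$ and $z=y_0+\bg\cdot\by$,
\begin{align*}
\Lambda&=\{\deg y_1\le m_1,\ \deg y_2\le m_2,\ \deg z\le a-1\},\\
R&=\{\by\in R^2,\ z\in\bg\cdot\by+R\}.
\end{align*}
For $\by\in R^2$ let $J(\by)\in R$ be the element with coordinates $\by$ and $z=\{\bg\cdot\by\}$. The map $J$ is additive.

Let $w_1^\vee,w_2^\vee,Q_0^\vee$ be the dual basis of $R$. After scaling $w_1$ we may assume that it has determinant $1$. Put $\delta_i=g-1-m_i$, so that $\delta_1+\delta_2=g+a$. The primitive $f$ with $\cC(fQ_0)=0$ are exactly the polynomials
\[
f=A_1*w_1^\vee+A_2*w_2^\vee
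\]
for which $\bA=(A_1,A_2)$ is a primitive section of $\cO(\delta_1)\oplus\cO(\delta_2)$. This means that $A_1,A_2$ are coprime and $\deg A_i\le\delta_i$, with equality for some $i$.

For such $f$ we have $V(Q)=\bA\cdot\by$. Thus $\by=t\bA^*$ on $\ker V$, and we use $(z,t)$ as coordinates there. Let $Q_1=J(\bA^*)$, which has coordinates $(z'_0,1)$ with $z_0'=\{\bg\cdot\bA^*\}$. Then $Q_0,Q_1$ is a $*$-basis of $\ker V\cap R$, and
\begin{equation}\label{kernel}
\xi*Q_0+\xi'*Q_1\in\Lambda\iff\deg\xi\le a-1\ \text{ and }\ \deg\xi'\le-a-1 .
\end{equation}
Taking $h_1=w_i^\vee$ in \eqref{det} shows that $W(f,h)$ has $t$-coordinate $\cC(hQ_0)$. Hence
\begin{equation}\label{pairing}
b(S*Q_0,Q')=\big(\res\big(S\cdot t(Q_R-Q_\Lambda)\big)\big)^3\qquad(S\in R,\ \deg S<a).
\end{equation}
Other choices of $Q_R$ and $Q_\Lambda$ change $t$ by an element of $R+\Lambda_{-a-1}$, so $b$ is well defined.

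We next construct two right inverses of $V$. Assume $\deg A_1=\delta_1$. Let $\bn=(n_1,n_2)$ be a coprime pair in $R^2$ with $\deg n_1-\delta_1<\deg n_2-\delta_2$. Then
\[
D=\bA\cdot\bn^*=A_1n_2-A_2n_1
\]
has degree $\delta_1+\deg n_2$. For $Q\in K$ let $G_\infty(Q)$ have coordinates $\by=Q\bn^*/D$ and $z=0$. Then
\[
VG_\infty=\mathrm{id},\qquad G_\infty(\Lambda)\subseteq\Lambda,\qquad G_\infty(hQ)=h^3G_\infty(Q).
\]

Choose $\bv\in R^2$ with $\bA\cdot\bv=1$. Then $\bv=\bn^*/D+\lambda\bA^*$ with $\lambda=-\bn\cdot\bv/D$. For $Q\in R$ put
\begin{equation}\label{G}
G(Q)=J\big(Q\bn^*/D+\{Q\lambda\}\bA^*\big).
\end{equation}
The argument of $J$ equals $Q\bv-[Q\lambda]\bA^*\in R^2$. So $G$ maps $R$ to $R$, and $VG=\mathrm{id}$.

Put $U_j=G^jQ_0$ and $U'_j=G^jQ_1$. For $m\ge1$ the elements
\[
T_m=U_m-G_\infty U_{m-1},\qquad T'_m=U'_m-G_\infty U'_{m-1}
\]
lie in $\ker V$. Their coordinates $(z_m,t_m)$ and $(z'_m,t'_m)$ lie in $\fm^{\oplus2}$. We give these coordinates, and $z_0'$, the following \emph{weights}:
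\[
t_m:\ 2m-1,\qquad z_m\text{ and }t'_m:\ 2m,\qquad z'_m:\ 2m+1 .
\]

\begin{prop}\label{normal}
Define $\alpha_j,\beta_j\in\fm$ recursively by
\[
\beta_j=t_j-\sum_{m=1}^{j-1}\beta_m^{3^{j-m}}t'_{j-m},\qquad
\alpha_j=z_j-\sum_{m=1}^{j}\beta_m^{3^{j-m}}z'_{j-m}.
\]
Then $\tau(f)\cong\cN(a,\alpha,\beta)$. Moreover, $\beta_j-t_j$ and $\alpha_j-z_j$ are universal polynomials over $\FF_3$ in the coordinates of weight less than $2j-1$ and $2j$, respectively.
\end{prop}

\begin{proof}
The last assertion follows from the recursion by induction. The recursion is equivalent to
\[
\alpha_j*Q_0+\beta_j*Q_1=T_j-\sum_{m<j}\beta_m^{3^{j-m}}*T'_{j-m}.
\]
Put $E_j=G_\infty^jQ_0$. We claim that
\begin{equation}\label{transition}
U_j=E_j+\sum_{m=1}^j\Big(\alpha_m^{3^{j-m+1}}E_{j-m}+\beta_m^{3^{j-m+1}}U'_{j-m}\Big).
\end{equation}
This is clear for $j=0$. For the inductive step, apply $G_\infty$ to the formula for $U_{j-1}$, substitute $G_\infty U_{j-1}=U_j-T_j$ and $G_\infty U'_{i-1}=U'_i-T'_i$, and use the preceding identity.

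The map $V$ lowers the index in each of the chains $(U_j)$, $(U'_j)$ and $(E_j)$. So each $Q\in R$ killed by a power of $V$ has unique finite expansions
\[
Q=\sum_j\big(h_j^{3^{j+1}}U_j+\tilde h_j^{3^{j+1}}U'_j\big)=\sum_j\big(\xi_j^{3^{j+1}}E_j+\tilde\xi_j^{3^{j+1}}U'_j\big),
\]
with $h_j,\tilde h_j\in R$ and $\xi_j,\tilde\xi_j\in K$, and $V$ shifts all four sequences. By \eqref{transition},
\[
\xi_j=h_j+\sum_{m\ge1}\alpha_mh_{j+m}^{3^m},\qquad\tilde\xi_j=\tilde h_j+\sum_{m\ge1}\beta_mh_{j+m}^{3^m}.
\]

We claim that a sum of the second kind lies in $\Lambda$ if and only if $\deg\xi_j\le a-1$ and $\deg\tilde\xi_j\le-a-1$ for all $j$. Sufficiency follows by induction from \eqref{kernel}, because
\[
\xi^{3^{j+1}}E_j=G_\infty^j(\xi*Q_0),\qquad \xi^{3^{j+1}}U'_j=G_\infty(\xi^{3^j}U'_{j-1})+\xi^{3^j}*T'_j .
\]
For necessity, let $j$ be the largest index present. Apply $V^j$ and \eqref{kernel}, subtract the terms of index $j$, and repeat.

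Thus $Q\in\Lambda$ if and only if $h$ satisfies \eqref{cond1} and \eqref{cond2} and $\tilde h_j=-[\sum_m\beta_mh_{j+m}^{3^m}]$ for all $j$. So $Q\mapsto h$ is a $k$-linear bijection from $\tau(f)$ to $\cN(a,\alpha,\beta)$ that commutes with $V$.

Finally, let $Q'$ correspond to $h'$. Shift each of its two expansions up by one index, putting zeros in index $0$. This gives preimages $Q_R\in R$ and $Q_\Lambda\in\Lambda$ of $Q'$. Their difference has $t$-coordinate $\sum_m\beta_m(h'_{m-1})^{3^m}$, so the pairings agree by \eqref{pairing}.
\end{proof}

\begin{lemma}\label{finite}
Let $\tau$ be a nilpotent triple of dimension $s$ and $a$-number $a\ge1$, and put $\ell=3^sa+a+1$. Whether $\cN(a,\alpha,\beta)\cong\tau$ depends only on the classes of $\alpha_1,\beta_1,\dots,\alpha_s,\beta_s$ modulo $\fm^\ell$.
\end{lemma}

\begin{proof}
We have $\cN(a,\alpha,\beta)\cong\tau$ if and only if $\ker V^{s+1}=\ker V^s$ and $(\ker V^s,V,b)\cong\tau$. If $V^{i+1}h=0$, then \eqref{cond1} gives $\deg h_j\le3^{i-j}(a-1)$ by descending induction. So these conditions involve only $\alpha_m$ and $\beta_m$ with $m\le s$, multiplied by polynomials of degree at most $3^s(a-1)$. Those products matter only modulo $\fm^{a+1}$.
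\end{proof}

\section{Equidistribution of the normal form}\label{equi}

Throughout this section $a\ge1$ and a monic $M\in R$ are fixed. Let $\Sigma\subset\PP^1$ be the finite subscheme formed by the divisor of zeros of $M$ and the point $\infty$. The restriction $f|_\Sigma$ records $f\bmod M^3$ and the coefficients of $X^{2g}$, $X^{2g+1}$ and $X^{2g+2}$. Implied constants may always depend on $q$.

\subsection{Intermediate counting results}\label{intermediate}

\begin{lemma}\label{sieve}
Fix $r\ge2$ and a finite subscheme $\Sigma'\subset\PP^1$. As $\min d_i\to\infty$, the proportion of sections of $\bigoplus_{i=1}^r\cO(d_i)$ that are primitive tends to $(1-q^{-r})(1-q^{1-r})$. Their restrictions to $\Sigma'$ equidistribute among the nowhere vanishing sections over $\Sigma'$.
\end{lemma}

\begin{proof}
The restriction of a random section to any fixed finite subscheme is exactly uniform once $\min d_i$ is large. The probability that the first two coordinates are nonzero and share a prime factor of degree greater than $y$ is at most $\sum_{\deg P>y}|P|^{-2}\le q^{-y}$. Letting $y\to\infty$ gives the product of the local densities, whose value is $\zeta_{\PP^1}(r)^{-1}$.
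\end{proof}

We will use the following bound twice. A rank two bundle with Euler characteristic $\chi$ has at most $\max(q^\chi,q)$ primitive sections. Indeed, if both summands have nonnegative degree there are $q^\chi$ sections in all. Otherwise a primitive section must trivialize one summand.

\begin{lemma}\label{balance}
For large $g$ and all $n\ge0$, the proportion of primitive sections $Q_0$ of $\cV_e$ with $|\delta_1-\delta_2|>n$ is $O(q^{-n})$.
\end{lemma}

\begin{proof}
Let $\delta=\max\delta_i$, so that $\delta>(g+a+n)/2$. The summand $\cO(\delta)$ of $Q_0^\perp\subset\cV_{2g+2}$ gives a primitive section of $\cV_{2g+2-3\delta}$. There are at most $q^{2g+3-3\delta}$ of these. Each defines a surjection $\cV_e\to\cO(g-a-\delta)$ whose kernel has Euler characteristic $\delta+2-2a\ge1$, and $Q_0$ is a primitive section of that kernel. So the number of $Q_0$ is at most
\[
\sum_{\delta>(g+a+n)/2}q^{2g+5-2a-2\delta}=O(q^{e-n}).\qedhere
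\]
\end{proof}

\begin{prop}\label{anumber}
Let $\rho$ be a nowhere vanishing section of $\cV_{2g+2}$ over $\Sigma$. As $g\to\infty$, the following hold uniformly in $\rho$.
\begin{enumerate}
\item Among primitive $f$ with $f|_\Sigma=\rho$, the proportion with $a(f)=a$ tends to $\mu(a)$. The proportion with $a(f)=0$ tends to $\mu(0)$.
\item Choose uniformly a pair $(Q_0,f)$ of primitive sections with $\cC(fQ_0)=0$ and $f|_\Sigma=\rho$. Then each $Q_0$ occurs with probability $O_M(q^{-e})$.
\end{enumerate}
\end{prop}

\begin{proof}
First ignore the condition on $\Sigma$. Each $Q_0$ belongs to at most $q^{g+a+2}$ pairs. By Lemma~\ref{balance}, we may therefore assume that $|\delta_1-\delta_2|$ is bounded, at the cost of an arbitrarily small relative error. We apply Lemma~\ref{sieve} to $Q_0$, to $\bA$ and to $f$. The proportion of primitive $f$ with $a(f)=a$ then tends to
\[
\frac{q^{e+1}\,q^{g+a+2}\,(1-q^{-1})(1-q^{-2})}{(q-1)\,q^{2g+3}}=\mu(a).
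\]

The same lemma shows that $Q_0|_\Sigma$ equidistributes. Given $Q_0$, it shows that $f|_\Sigma$ equidistributes among the nowhere vanishing sections orthogonal to $Q_0|_\Sigma$. The group $\GL_3(\cO_\Sigma)$ is transitive on nowhere vanishing sections, so all $\rho$ receive asymptotically the same number of pairs. This proves the first statement of (1). With the bound $q^{g+a+2}$ it also proves (2).

For all $a\ge1$ and all $g$ there are at most $q^{e+1}q^{g+a+2}=q^{2g+5-2a}$ pairs. So we may sum the limits over $a\ge1$, which gives the statement about $a(f)=0$.
\end{proof}

We turn to exponential sums. Let $\psi$ be a nontrivial character of $\FF_3$. A map $\varphi$ between $\FF_3$-vector spaces has \emph{degree at most $d$} if it is a sum of maps $c\mapsto\Phi_i(c,\dots,c)$, for $0\le i\le d$, where $\Phi_i$ is additive in each of $i$ variables. We call $\Phi=\Phi_d$ a \emph{leading form}. The $d$-fold difference of $\varphi$ is
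\[
\Phi^{\mathrm{sym}}(c_1,\dots,c_d)=\sum_{\sigma\in S_d}\Phi(c_{\sigma(1)},\dots,c_{\sigma(d)}).
\]
If the domain is finite and the target is $\FF_3$, then $d$ applications of the Cauchy--Schwarz inequality give Weyl's inequality
\begin{equation}\label{weyl}
|\EE\,\psi(\varphi)|^{2^d}\le\bias\Phi:=\EE\,\psi(\Phi^{\mathrm{sym}}).
\end{equation}
The bias is the probability, over $c_2,\dots,c_d$, that $\Phi^{\mathrm{sym}}$ vanishes for all $c_1$. In particular it is nonnegative.

We also use the Schwartz--Zippel lemma. Evaluate a nonzero polynomial of total degree $n$ over a field at independent uniform points of a finite subset $\cE$. Then it vanishes with probability at most $n/|\cE|$.

\begin{lemma}\label{field}
Let $\FF$ be a finite field of characteristic three, let $\cL\colon\FF\to\FF_3$ be additive and nonzero, and let $j\ge1$. If $\varphi(Z)-\cL(Z^{1+3+\dots+3^{j-1}})$ has degree at most $j-1$, then
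\[
|\EE_Z\,\psi(\varphi(Z))|\le(9^j/|\FF|)^{1/2^j}.
\]
\end{lemma}

\begin{proof}
Write $\cL(x)=\Tr_{\FF/\FF_3}(ux)$ with $u\ne0$. The symmetrized leading form is
\[
\sum_{i=0}^{j-1}\Tr_{\FF/\FF_3}\big(u\,\Pi_i(Z_2,\dots,Z_j)\,Z_1^{3^i}\big),
\]
where $\Pi_i$ is a nonzero homogeneous polynomial of degree $n-3^i$ and $n=1+3+\dots+3^{j-1}$. This vanishes for all $Z_1$ exactly when $\sum_i(u\Pi_i)^{3^{j-1-i}}=0$. The summands have the distinct degrees $3^{j-1}(n/3^i-1)<9^j$, so their sum is a nonzero polynomial. Now apply the Schwartz--Zippel lemma and \eqref{weyl}.
\end{proof}

\subsection{Polynomial families}\label{families}

Fix integers $L\ge1$ and $\Delta$, and let
\[
\cE=\{Mc:c\in R,\ \deg c<L\}.
\]
For a prime $P$ put $j_P=\lfloor(\deg P-L-\deg M-\Delta)/2\rfloor$. Call $P$ \emph{large} if $j_P\ge3$ and $j_P+\Delta\ge3$. Then $P\nmid M$, $|P|\ge q^L$, and $\cE$ injects into $R/P$. Let $\cD_P$ be the set of coprime pairs $\bn$ with $n_2$ monic of degree $j_P$ and $\deg n_1<j_P+\Delta$.

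In this subsection we fix a large $P$, a vector $\bn\in\cD_P$, and $\bn'\in R^2$ with $\bn'\cdot\bn^*=1$. The genus is large in terms of these data, and $Q_0$ is any primitive section of $\cV_e$ with $\delta_1-\delta_2=\Delta$ and $P\nmid Q_0$. Every $\bA\in R^2$ can be written as $B\bn+D\bn'$ with $D=\bA\cdot\bn^*$. Let
\[
\cS=\{\bA\in R^2:\deg A_i\le\delta_i,\ P^2\mid D,\ P\nmid B\}.
\]
To $\bA\in\cS$ we attach
\[
\kappa=B^{-2}\bmod P,\qquad\eta=(D/P^2)\,\bg\cdot\bn^*\in K,\qquad Z=J\big((D/P^2)\bn^*\big)\bmod P .
\]
Write $\langle x\rangle$ for the representative of degree less than $\deg P$ of a class $x$ modulo $P$, and write $\Tr$ for $\Tr_{k/\FF_3}$. Define multiadditive maps $u_j\colon\cE^{2j}\to R/P$ by $u_0=Q_0$ and
\begin{equation}\label{recursion}
u_j(c_1,\dots,c_{2j})=S^3Z-[S\{\eta\}]^3Q_0,\quad\text{where } S=c_1\langle\kappa c_2u_{j-1}(c_3,\dots,c_{2j})\rangle .
\end{equation}
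For $\theta\in R$ and $m\ge1$ put
\begin{align*}
\Phi_{2m-1,\theta}&=\Tr\res\big(\theta\,\langle\kappa c_1u_{m-1}(c_2,\dots,c_{2m-1})\rangle/P\big),\\
\Phi_{2m,\theta}&=\Tr\res\big(\theta\{\eta\}\,c_1\langle\kappa c_2u_{m-1}(c_3,\dots,c_{2m})\rangle\big).
\end{align*}

\begin{lemma}\label{family}
Let $\bA\in\cS$ be primitive with $\deg A_1=\delta_1$. For $c\in\cE$ put
\[
\bA_c=\bA+(D/P)c\,\bn .
\]
Then $\bA_c$ is a primitive element of $\cS$, with the same $D$ and the same restriction to $\Sigma$ as $\bA$.

Form the coordinates of Section~\ref{normalform} from $\bA_c$ and $\bn$. As a function of $c$, each coordinate of weight $d$ has degree at most $d$. The functions $\Tr\res(\theta t_m)$ and $\Tr\res(\theta z_m)$ have leading forms $\Phi_{2m-1,\theta}$ and $\Phi_{2m,\theta}$.
\end{lemma}

\begin{proof}
We have $\deg D=\delta_1+j_P$ and $\deg c<\deg P-2j_P-\Delta$. Hence $\deg((D/P)cn_i)<\delta_i$ for $i=1,2$. Since also $M\mid c$, the restriction to $\Sigma$ is unchanged. The value of $D$ is unchanged, and $B$ becomes $B_c=B+(D/P)c$. Every prime factor of $D$ divides $D/P$, so $B_c$ is still coprime to $D$. Thus $\bA_c$ is primitive and lies in $\cS$.

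From $\bA\cdot\bv=1$ we get $\bn\cdot\bv\equiv B^{-1}\pmod D$. Since $D$ divides $(D/P)^2$,
\[
B_c^{-1}\equiv B^{-1}-(D/P)cB^{-2}\pmod D,\qquad\text{so}\qquad\lambda_c\equiv\lambda+\kappa c/P\pmod R .
\]
The maps $J$ and $G_\infty$ do not depend on $c$. By \eqref{G} we have $G_c(Q)=J(\by_c(Q))$, where
\[
\by_c(Q)=Q\bn^*/D+\big(\{Q\lambda\}+\langle\kappa cQ\rangle/P\big)\big(\bA^*+(D/P)c\,\bn^*\big).
\]
This is additive in $Q\in R$ and has degree at most $2$ in $c$, with leading form
\[
c_1\langle\kappa c_2Q\rangle(D/P^2)\bn^* .
\]
Its constant and quadratic terms lie in $R^2$, hence so does its linear term. The element $Q_0$ is constant, and $Q_1=J(\bA_c^*)$ has degree at most $1$. By induction, $U_j$ and $U'_j$ have degrees at most $2j$ and $2j+1$.

The $t$-coordinate of $G_c(Q)-G_\infty(Q)$ is $\{Q\lambda\}+\langle\kappa cQ\rangle/P$, and its $z$-coordinate is $\{\bg\cdot\by_c(Q)\}$. This gives the bounds on the degrees. Comparing coordinates shows that
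\[
J\big(S(D/P^2)\bn^*\big)=S*J\big((D/P^2)\bn^*\big)-[S\{\eta\}]*Q_0\qquad(S\in R).
\]
So $u_j$ is the leading form of $U_j$ reduced modulo $P$, and the stated leading forms follow.
\end{proof}

We have no control over the lower order terms. The leading forms, however, depend on $\bA$ only through $\kappa$, $Z$ and boundedly many coefficients of $\{\eta\}$. The next lemma gives the distribution of these data.

\begin{lemma}\label{independent}
Fix $n\geq1$, let $g$ be large, and let $\bA$ be uniform in $\cS$. Then $\kappa$, $Z$ and $\{\eta\}\bmod\fm^n$ are independent. They are uniform on the nonzero squares of $R/P$, on $R/P$, and on $\fm/\fm^n$, respectively.
\end{lemma}

\begin{proof}
In this proof $O(1)$ is independent of $g$ and $Q_0$. Note that $\delta_i$ and $m_i$ are $g/2+O(1)$. The class $B\bmod P$ is uniform on the units, which gives the distribution of $\kappa$.

Now fix $\bA\bmod P^3$. This fixes $\kappa$ and $D/P^2\bmod P$. Since
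\[
Z\equiv(D/P^2)^3(n_2^3w_1-n_1^3w_2)-[\eta]^3Q_0\pmod P
\]
and $P\nmid Q_0$, it suffices to show that $\eta$ is uniform in $K/(PR+\fm^n)$.

We may add $P^3S\bn'$ to $\bA$ for any $S\in R$ with $\deg S\le g/2-O(1)$. This adds $S\,\bg\cdot\bn^*$ to $\eta/P$. So it suffices to show that these elements fill $K/(R+\fm^{n+\deg P})$. If they do not, there is a nonzero $h\in R$ of degree $O(1)$ with $\res(hS\,\bg\cdot\bn^*)=0$ for all such $S$. Then $\deg\{h\,\bg\cdot\bn^*\}\le-g/2+O(1)$.

The nonzero polynomial $J(h\bn^*)$ therefore has $\deg y_i\le O(1)$ and $\deg z\le-g/2+O(1)$. Hence $X^r*J(h\bn^*)\in\Lambda$ for some $r\ge g/2-O(1)$. This forces $3r\le g-1$, which is false for large $g$.
\end{proof}

\begin{lemma}\label{smallbias}
Fix $s\geq 1$. Let $1\le d\le2s$, and let $\theta\in R$ be nonzero of degree less than $\deg P$. For large $g$,
\[
\EE_{\bA\in\cS}\,\bias\Phi_{d,\theta}=O_s\big(q^{-L/2^s}\big),
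\]
where the implied constant depends only on $s$.
\end{lemma}

\begin{proof}
By Lemma~\ref{independent} we may average over independent $\kappa$, $Z$ and $\{\eta\}$, with $\{\eta\}$ Haar distributed on $\fm$.

If $d=1$, the form is $c\mapsto\Tr\res(\theta\kappa Q_0c/P)$. The $\kappa\in R/P$ for which it vanishes on $\cE$ form a subgroup of index $q^L$. So the average bias is at most $3q^{-L}$.

Let $d\ge2$ and $m=\lceil d/2\rceil$. Let $(e_1,\dots,e_d)$ be the list $(1,1,3,3,\dots,3^{m-1},3^{m-1})$, with the first entry omitted if $d$ is odd. Put
\[
\Pi=\sum_{\sigma\in S_d}\prod_{i=1}^dc_{\sigma(i)}^{e_i},\qquad\kappa'=\kappa^{1+3+\dots+3^{m-1}}Q_0^{3^{m-1}}\in(R/P)^\times .
\]
Each monomial that occurs in $\Pi$ occurs a power of $2$ times. So $\Pi$ is a nonzero polynomial over $\FF_3$, of degree less than $3^m$. It vanishes modulo $P$ on a proportion at most $3^mq^{-L}$ of $\cE^d$. Fix $c_1,\dots,c_d$ outside this set, and fix $\kappa$.

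In \eqref{recursion}, both $S$ and $[S\{\eta\}]^3Q_0$ are additive functions of $u_{j-1}$, and $S\equiv\kappa c_1c_2u_{j-1}\pmod P$. By induction, $u_j$ has degree at most $j$ in $Z$, and its top part is obtained by keeping only the term $S^3Z$ at each step. Therefore
\[
\Phi_{d,\theta}^{\mathrm{sym}}=\cL\big(Z^{1+3+\dots+3^{m-2}}\big)+(\text{a function of degree at most $m-2$ in $Z$}),
\]
where for $m=1$ the right side means $\cL(1)$. Here $\cL\colon R/P\to\FF_3$ is given by
\[
\cL(x)=\begin{cases}\Tr\res(\theta\kappa'\Pi x/P)&\text{if $d$ is odd,}\\ \Tr\res(\theta\{\eta\}\,\Theta(x))&\text{if $d$ is even,}\end{cases}
\qquad \Theta(x)=\sum_\sigma c_{\sigma(1)}\Big\langle\kappa'x\prod_{i\ge2}c_{\sigma(i)}^{e_i}\Big\rangle .
\]

If $d$ is odd, then $\cL\ne0$. Suppose $d$ is even. Since $\Theta(x)\equiv\kappa'\Pi x\pmod P$, the polynomial $\Theta(x)$ is nonzero for $x\ne0$. So $\EE_\eta\,\psi(\cL(x))=0$ for every $x\ne0$. Taking $x=1$ settles the case $d=2$. Averaging over all $x$ shows that $\cL=0$ with probability $1/|P|$.

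Whenever $m\ge2$ and $\cL\ne0$, Lemma~\ref{field} bounds $|\EE_Z\,\psi(\Phi^{\mathrm{sym}}_{d,\theta})|$ by $(9^{m-1}/|P|)^{1/2^{m-1}}$. Since $|P|\ge q^L$, the lemma follows.
\end{proof}

\subsection{Main counting results}\label{maincount}

Fix a nilpotent triple $\tau$ of $a$-number $a$ and dimension $s$, and put $p_\tau=\nu(\tau)/\mu(a)$. Given $Q_0$, let $\cT$ be the set of primitive $\bA$ with a prescribed nowhere vanishing restriction to $\Sigma$. The restriction determines which $A_i$ have degree $\delta_i$. So we can number the two summands in such a way that $\deg A_1=\delta_1$ throughout $\cT$. For a large prime $P$ and $\bn\in\cD_P$ put
\[
\cT_{P,\bn}=\{\bA\in\cT:P^2\mid\bA\cdot\bn^*\}.
\]

\begin{prop}\label{oneprime}
For every $\varepsilon>0$ there is an $L$, depending only on $\varepsilon$, $q$, $M$ and $\tau$, with the following property. Fix $\Delta$, a large prime $P$ and $\bn\in\cD_P$. For all large $g$, and all $Q_0$ with $\delta_1-\delta_2=\Delta$ and $P\nmid Q_0$, the proportion of $\bA\in\cT_{P,\bn}$ with $\tau(f)\cong\tau$ is within $\varepsilon$ of $p_\tau$.
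\end{prop}

\begin{proof}
Let $\ell$ be as in Lemma~\ref{finite}, and take $L\ge\ell$. By that lemma and Proposition~\ref{normal}, it suffices to show that $(\beta_1,\alpha_1,\dots,\beta_s,\alpha_s)$ is close to uniform in the fixed finite group $(\fm/\fm^\ell)^{2s}$. We bound the mean of each nontrivial character.

Let $d$ be the last position on which the character is nontrivial. Let $x_d$ be $t_m$ if $d=2m-1$, and $z_m$ if $d=2m$. By Proposition~\ref{normal}, the character equals $\psi(\Tr\res(\theta x_d))$ times a function of absolute value one of the coordinates of weight less than $d$, taken modulo $\fm^\ell$. Here $\theta\ne0$ and $\deg\theta<\ell\le\deg P$. Expand the second factor in a Fourier series. This writes the character as a combination of $O_{s,\ell}(1)$ functions $\psi(\varphi)$ with coefficients of absolute value at most one. Each $\varphi$ is $\Tr\res(\theta x_d)$ plus an additive function of the coordinates of lower weight.

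By Lemma~\ref{family}, each map $\bA\mapsto\bA_c$ permutes $\cT_{P,\bn}$. By the same lemma, $c\mapsto\varphi(\bA_c)$ has degree at most $d$, with leading form $\Phi_{d,\theta}$. So \eqref{weyl} and Jensen's inequality give
\[
\big|\EE_{\bA\in\cT_{P,\bn}}\psi(\varphi)\big|^{2^d}\le\EE_{\bA\in\cT_{P,\bn}}\bias\Phi_{d,\theta}\le\frac{|\cS|}{|\cT_{P,\bn}|}\,\EE_{\bA\in\cS}\bias\Phi_{d,\theta}.
\]
The second inequality holds because $\cT_{P,\bn}\subseteq\cS$ and the bias is nonnegative.

For large $g$ we have $|\cS|\le q^{g+a+2}/|P|^2$. Lemma~\ref{sieve} gives
\begin{equation}\label{density}
|\cT_{P,\bn}|=\frac{(1+o(1))\,|\cT|}{|P|^2+|P|},\qquad q^{g+a+2}=O_M(|\cT|).
\end{equation}
So $|\cS|/|\cT_{P,\bn}|=O_M(1)$, independently of $L$ and $P$. By Lemma~\ref{smallbias}, the bound is as small as we like once $L$ is large.
\end{proof}

The sets $\cT_{P,\bn}$ are thin. We now show that together they cover $\cT$ almost evenly.

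\begin{thm}\label{counting}
Let $\rho$ be a nowhere vanishing section of $\cV_{2g+2}$ over $\Sigma$. Among primitive $f$ with $f|_\Sigma=\rho$, the proportion with $\tau(f)\cong\tau$ tends to $\nu(\tau)$ as $g\to\infty$, uniformly in $\rho$.
\end{thm}

\begin{proof}
Choose a random pair $(Q_0,f)$ as in Proposition~\ref{anumber}(2). By part (1) of that proposition, we must show that $\tau(f)\cong\tau$ with probability tending to $p_\tau$. Fix $\varepsilon>0$.

The mean of $\sum_{P\mid Q_0}1/|P|$ over nonzero polynomials of degree at most $e$ is at most $\sum_P|P|^{-2}$. We combine this with Markov's inequality, Lemma~\ref{balance} and Proposition~\ref{anumber}(2). There is then a constant $C$ such that, for large $g$, with probability at least $1-\varepsilon$,
\[
|\delta_1-\delta_2|\le C\qquad\text{and}\qquad\sum_{P\mid Q_0}1/|P|\le C .
\]
Fix such a $Q_0$. Then $\bA$ is uniform in a set $\cT$ as above. Put $\Delta=\delta_1-\delta_2$, and take $L$ from Proposition~\ref{oneprime}. Choose $d_0$ so that every prime of degree at least $d_0$ is large whenever $|\Delta|\le C$.

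For such a prime $P$, there are $q^{2j_P+\Delta}$ pairs $\bn$ with $n_2$ monic of degree $j_P$ and $\deg n_1<j_P+\Delta$. The proportion that are not coprime is at most $q^{-3}+\sum_{d\ge1}q^{-d}/d<1/2$. So
\[
|\cD_P|\ge\tfrac12q^{-L-\deg M-1}|P|.
\]
The determinant of two distinct elements of $\cD_P$ is nonzero of degree less than $\deg P$. Hence the sets $\cT_{P,\bn}$ with $\bn\in\cD_P$ are disjoint. Let $\cT_P$ be their union. By \eqref{density}, its limiting density in $\cT$ is at least $c_0/|P|$, where $c_0=\frac14q^{-L-\deg M-1}$.

Since $\sum1/|P|$ diverges, we can fix $d_1$ with
\[
\sum_{d_0\le\deg P\le d_1}1/|P|\ge C+2c_0^{-1}\varepsilon^{-2}.
\]
Let $\omega(\bA)$ be the number of primes $P\nmid Q_0$ in this range with $\bA\in\cT_P$. Membership in $\cT_P$ depends only on $\bA\bmod P^2$. By Lemma~\ref{sieve}, these finitely many events become independent as $g\to\infty$. So
\[
\EE\,\omega\ge2\varepsilon^{-2}-o(1),\qquad\operatorname{Var}\omega\le\EE\,\omega+o(1).
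\]

Let $I$ be the indicator of $\tau(f)\cong\tau$. Only finitely many data $(\Delta,P,\bn)$ are involved. So for large $g$, summing Proposition~\ref{oneprime} over $P$ and $\bn$ gives
\[
|\EE(I\omega)-p_\tau\EE\,\omega|\le\varepsilon\,\EE\,\omega .
\]
The Cauchy--Schwarz inequality gives $|\EE(I\omega)-\EE I\cdot\EE\,\omega|\le(\operatorname{Var}\omega)^{1/2}\le\varepsilon\,\EE\,\omega$. Thus $|\EE I-p_\tau|\le2\varepsilon$ for large $g$, uniformly in our $Q_0$. The remaining $Q_0$ contribute at most $\varepsilon$.
\end{proof}

\section{The \texorpdfstring{$3$}{3}-torsion of hyperelliptic Jacobians in characteristic three}\label{consequences}

\subsection{The limiting model}\label{limit}

Fix $a\ge1$ and write $\cN=\cN(a,\alpha,\beta)$. Let $\cM$ be the space of finitely supported sequences satisfying \eqref{cond1} alone. The map
\[
h\mapsto\Big(\Big[h_j+\sum_m\alpha_mh_{j+m}^{3^m}\Big]\Big)_{j\geq0}
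\]
identifies $\cM$ with the space of finitely supported sequences of polynomials of degree less than $a$, compatibly with $V$ and the action of $k$. So $V$ is surjective on $\cM$, with kernel of dimension $a$. Let $\cM_m$ and $\cN_m$ be the kernels of $V^m$ on $\cM$ and $\cN$.

Define a $k$-linear map
\[
o\colon\cM\to K/(R+\Lambda_{-a-1})\cong k^a,\qquad o(h)=\sum_{m\ge1}\beta_mh_{m-1}^{3^m}.
\]
Then
\[
\cN=\{h\in\cM:o(V^jh)=0\text{ for all }j\ge1\},\qquad V\cN=\cN\cap\ker o .
\]
If $\cN$ has finite dimension, then $\cN/V\cN$ has dimension $a$, so $o$ identifies it with $k^a$. In that case $b$ is perfect and $\cN$ is a nilpotent triple.

The series $\beta_m$ does not affect $o$ on $\cM_{m-1}$. On $\cM_m$ it contributes the linear map $\cM_m/\cM_{m-1}\to k^a$ with matrix
\begin{equation}\label{matrix}
\Big(\res\big(\beta_mX^{3^mi+i'}\big)\Big)_{0\le i,i'<a}.
\end{equation}
If $3^m\ge a$, the exponents are distinct and this matrix is uniformly random.

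\begin{lemma}\label{markov}
Put $r_m=\dim\cN_m/\cN_{m-1}$, so that $r_1=a$. Suppose $3^m\ge a$, and condition on $\alpha_j$ and $\beta_j$ for $j<m$. Then $r_{m+1}$ is distributed as the corank of a uniformly random $r_m\times r_m$ matrix over $k$. In particular $\cN$ is almost surely finite-dimensional.
\end{lemma}

\begin{proof}
The conditioning fixes $\cN_m$ and the restriction of $o$ to $\cN_{m-1}$. For every $j$ we have $V\cN_j=\cN_{j-1}\cap\ker o$, so $\dim o(\cN_{j-1})=a-r_j$. Therefore $o$ induces a map
\[
\cN_m/\cN_{m-1}\to k^a/o(\cN_{m-1})
\]
between spaces of dimension $r_m$, and its corank is $r_{m+1}$. By \eqref{matrix} this map is uniformly random. At each such step the sequence reaches $0$ with probability at least $\prod_{i\ge1}(1-q^{-i})>0$.
\end{proof}

\subsection{The proportion of curves with given \texorpdfstring{$3$}{3}-torsion}\label{proofs}

\begin{proof}[Proof of Theorem~\ref{main}]
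The space $\cN(0,\alpha,\beta)$ is zero, so Lemma~\ref{markov} shows that $\nu$ has total mass one.

We treat the congruence condition at the same time, allowing $M_0=1$. Let $\cP_y$ be the set of monic cubefree $f\equiv f_0\pmod{M_0}$ of degree $2g+\epsilon$ that are not divisible by the square of a prime of degree at most $y$. Take $M$ divisible by $M_0$ and by all these primes. For primitive $f$, membership in $\cP_y$ depends only on $f|_\Sigma$. So the proportion of $f\in\cP_y$ with $\tau(f)\cong\tau$ tends to $\nu(\tau)$. This is Theorem~\ref{counting} if $\tau\ne0$, and Proposition~\ref{anumber} if $\tau=0$.

By Lemma~\ref{sieve}, the limiting density of $\cP_y$ among monic polynomials of degree $2g+\epsilon$ is a product of local densities. These are positive because $\gcd(f_0,M_0)$ is squarefree, and they are at least $1-|P|^{-2}$ for $P\nmid M_0$. So the density is bounded below independently of $y$. The polynomials divisible by the square of a prime of degree greater than $y$ have density at most $q^{-y}$. Letting $y\to\infty$ completes the proof.
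\end{proof}

\begin{proof}[Proof of Theorem~\ref{mass}]
The case $a=0$ is clear. Let $1\le a\le3$, let $\tau=(N,V,b)$ have dimension $s$, and fix $\alpha$. By \eqref{matrix} and induction on $m$, the restriction of $o$ to each $\cM_m$ is a uniformly random linear map.

By our description of $\cM$, a linear map $\phi\colon N\to\cM$ commuting with $V$ is the same as an arbitrary linear map $N\to k^a$, namely its zeroth coordinate. It is injective exactly when it is injective on $\ker V$. So there are $|\GL_a(k)|q^{a(s-a)}$ injective maps $\phi$.

Such a $\phi$ respects the pairings for exactly one linear map $o|_{\phi(N)}$, and that map has kernel $V\phi(N)$. This event has probability $q^{-as}$. Suppose it occurs. Then $\phi(N)\subseteq\cN$. If $h\in\cN$ and $Vh\in\phi(N)$, then $o(Vh)=0$, so $Vh\in V\phi(N)$. It follows that $h\in\phi(N)$, because $\phi(N)$ contains $\cM_1$. By induction $\phi(N)=\cN$.

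The expected number of isomorphisms $\tau\to\cN$ is therefore
\[
|\GL_a(k)|\,q^{-a^2}=\prod_{i=1}^a(1-q^{-i}).
\]
It also equals $|\Aut\tau|\,\nu(\tau)/\mu(a)$, which proves the formula.

Now let $a=4$. The triples with $V=0$ are the orbits of $\GL_4(k)$ on the invertible matrices of pairings $b$, so the sum of $1/|\Aut\tau|$ over them is $1$. The formula would give them conditional probability $\prod_{i=1}^4(1-q^{-i})$.

In fact $V=0$ on $\cN$ exactly when the matrix \eqref{matrix} with $m=1$ is invertible. Its columns $i'=0$ and $i'=3$ form a uniformly random $4\times2$ Hankel matrix, which has rank two with probability $1-q^{-3}$. The other two columns are uniform and independent of these. So the conditional probability is $\prod_{i=1}^3(1-q^{-i})$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{ranks}]
By Corollary~\ref{invariants}, $\pi_s$ exists and is the probability that $r_1+r_2+\dots=s$. For $s\le3$ we have $a\le3$, so Lemma~\ref{markov} applies at every step. A $2\times2$ matrix has corank one with probability $x(1+x)(1-x^2)$. Hence $\pi_0=\mu(0)$ and
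\begin{align*}
\pi_1&=\mu(1)(1-x),\\
\pi_2&=\mu(1)x(1-x)+\mu(2)(1-x)(1-x^2),\\
\pi_3&=\mu(1)x^2(1-x)+\mu(2)x(1+x)(1-x^2)(1-x)+\mu(3)(1-x)(1-x^2)(1-x^3).
\end{align*}
Substituting $\mu(a)=x^{2a-1}(1-x^2)$ gives the stated values.
\end{proof}

\end{document}
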